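\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\Des}{\mathit{Des}}

\begin{document}

\title[Localic groupoids without the axiom of infinity]{Representing geometric morphisms by localic groupoids without the axiom of infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theorem of Joyal and Tierney, that a bounded topos is the topos of equivariant sheaves on a localic groupoid, is proved over every elementary topos; no natural numbers object is needed. More exactly, we characterize the geometric morphisms that have a localic cover which is universally of effective descent. They include all bounded morphisms and some unbounded ones. The usual route to the theorem is shown to be closed: the existence of open localic covers, and the representation by groupoids of the adjunctions between categories of locales, are each equivalent to the axiom of infinity.
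\end{abstract}

\maketitle

\section{Introduction}

A geometric morphism $p:\cE\to\cS$ is determined by the adjunction $\Sigma_p\dashv p^*$ that it induces between $\Loc_{\cE}$ and $\Loc_{\cS}$. Townsend has shown how to recognize these adjunctions, either by their action on the power locale monads \cite{T08} or by Frobenius reciprocity \cite{T10}, and his results hold for arbitrary elementary toposes. The principal theorem describing toposes in terms of locales has not been available in this generality. Joyal and Tierney \cite{JT} proved that if $p$ is bounded \emph{and $\cS$ has a natural numbers object} then
\[
\cE\simeq B\bG ,
\]
the topos of equivariant sheaves on a localic groupoid $\bG$ in $\cS$. Their proof covers $\cE$ by an open surjection from a locale, obtained by enumerating a bound with natural numbers. The later treatments \cite{J02,T14,T17,MW} also depend on the natural numbers. Those of \cite{T14,T17} first show that $\Loc_{\cE}$ is the category of $\bG$-locales and then restrict to discrete locales. Blass \cite{B89} proved that the object classifier, from which the original cover is pulled back, exists only if the base has a natural numbers object. One might therefore expect the representation theorem to be another form of the axiom of infinity.

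The purpose of this paper is to show that it is not. Every bounded topos, over every elementary topos, is represented by a localic groupoid. In contrast, the two stronger statements through which the theorem has been proved, the existence of open covers and the description of $\Loc_{\cE}$ by groupoid actions, \emph{are} forms of the axiom of infinity. They fail already for the topos of finite sets with an idempotent endomorphism. A different source of descent is therefore needed, and we find it in ordinal sums of Boolean locales. The method identifies exactly the geometric morphisms that have a stable representation of this kind. It also gives a refinement for Grothendieck toposes: the locale of objects of $\bG$ can be taken to consist of three Boolean layers.

\section{The main theorems and summary proof}

All toposes are elementary, and none is assumed to have a natural numbers object. For background we refer to \cite{J02}. `Finite' means Kuratowski finite, and $KI$ is the object of finite subsets of $I$. Recall that $p:\cE\to\cS$ is bounded if, for some object $G$, every object of $\cE$ is a subquotient of $p^*I\times G$ for some $I$ in $\cS$. Call $p$ \emph{finitarily bounded} if, for some $G$, every object of $\cE$ is a subquotient of $K(p^*I\times G)$ for some $I$. Bounded morphisms are finitarily bounded, by taking singletons. The terms relating to descent are defined in the next section.

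\begin{theorem}\label{main}
For any geometric morphism $p:\cE\to\cS$ the following are equivalent:

(i) $p$ is finitarily bounded,

(ii) there is a locale $W$ over $\cE$, universally of effective descent, such that $\Sh(W)$ is localic over $\cS$; and,

(iii) there is a locale $W$ over $\cE$, universally of effective descent, such that $\Sigma_p:\Loc_{\cE}/W\to\Loc_{\cS}/\Sigma_pW$ is an equivalence.

When they hold, $\Sigma_p(W\times W)\rightrightarrows\Sigma_pW$ is an \'etale complete localic groupoid $\bG$ in $\cS$, and $\cE\simeq B\bG$ over $\cS$. In particular, every bounded $\cS$-topos is the topos of equivariant sheaves on a localic groupoid.
\end{theorem}

Write $[\bG,\Loc_{\cS}]$ for the category of locales with a $\bG$-action. Let $M=\{1,e\}$ be the monoid with $e^2=e$.

\begin{theorem}\label{infinity}
For any topos $\cS$ the following are equivalent:

(i) $\cS$ has a natural numbers object,

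(ii) every bounded $\cS$-topos admits an open surjection, over $\cS$, from a localic $\cS$-topos,

(iii) for every bounded $p:\cE\to\cS$ there is a localic groupoid $\bG$ in $\cS$ and an equivalence $\Loc_{\cE}\simeq[\bG,\Loc_{\cS}]$ under which $p^*$ is the trivial action functor; and,

(iv) the conclusion of (iii) holds for the single topos $\cE=[M,\cS]$ of $M$-objects.
\end{theorem}

The main work is to prove that (i) implies (ii) in Theorem \ref{main}. In place of the natural numbers we use a \emph{counter} for $G$. This is an object $N$ of $\cS$ with a zero and a successor, which satisfies induction but may stop growing when $G$ runs out of elements. The cover $W$ is the locale of partial surjections from $N^3$ onto $G$. It is in general neither open nor proper.

To prove descent along $W$ we compare it with an auxiliary locale. For any surjective locale $A$, the threefold ordinal sum $A\star A\star A$ is of effective descent. This is because the gluing maps between its three layers are exactly the data of a coalgebra for the comonad of $A$. We take $A$ to be Boolean. On each layer equality on $G$ is then decidable, and after a proper surjection followed by an open surjection $G$ can be counted by $N$. The three counts combine to give a map to $W$, which explains the exponent $3$. Effective descent then passes to $W$. As the construction of $W$ is stable under pullback, it does so universally.

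For the converse we show that a locale which is universally of effective descent has a weak compactness property, and this makes its frame a finitary bound. For Theorem \ref{infinity} we show that descent of \emph{locales} over $[M,\cS]$ forces a certain frame to be nowhere finite, so that its counter never stops.

Several ideas are borrowed. The role of chains of three points in effective descent goes back, for topological spaces, to Reiterman and Tholen \cite{RT}, and for finite preorders to Janelidze and Sobral \cite{JS}. Our proper surjections are Gleason covers \cite{J80}, and our open surjections adapt the forcing construction of \cite{JT}. Counters are modelled on the Frege--Russell definition of number. The compactness property is a constructive form of the condition of Day and Kelly \cite{DK}.

\section{Descent for sheaves}

In this section we fix terminology and collect the general facts about descent that will be needed. Locales are over a topos $\cE$, in whose internal language we often argue.

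The frame of $X$ is $\cO X$, and $[\omega]\in\cO X$ is the image of a truth value $\omega$. We identify locales with localic geometric morphisms, and locales over $\Sh(X)$ with objects of $\Loc_{\cE}/X$. A relation between constant sheaves $I$ and $J$ on $X$ is the same as a map $I\times J\to\cO X$ in $\cE$.

Given opens $1=u_0\geq u_1\geq u_2\geq u_3=0$, the three locally closed sublocales $u_i\setminus u_{i+1}$ are called \emph{layers}. They are jointly surjective, and remain so after pullback. Opens, and maps of sheaves, can therefore be compared layer by layer.

A locale is \emph{Boolean} if its topos of sheaves is. Every locale $Y$ has a \emph{Boolean cover}, that is, a surjection from a Boolean locale. One takes the double negation sheaves of the closed subtopos of $\Sh(Y)/\Omega$ complementary to the generic subterminal object (\cite{B74}, \cite[A4.5]{J02}).

For $f:Y\to X$ let $\Des(f)$ be the category of sheaves $F$ on $Y$ with a descent datum $\theta$. We write its components as $\theta_{y,y'}:F_y\to F_{y'}$, for generalized points $y,y'$ with $fy=fy'$.

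\begin{definition}
The map $f$ is \emph{of descent} if $\Sh(X)\to\Des(f)$ is full and faithful, and \emph{of effective descent} if this functor is an equivalence. A locale $W$ over $\cE$ is \emph{universally of effective descent} if $h^*W\to1$ is of effective descent for every geometric morphism $h:\cE'\to\cE$. The map $f$ is \emph{of effective descent for locales} if $f^*:\Loc_{\cE}/X\to\Loc_{\cE}/Y$ is monadic.
\end{definition}

A map of descent is a surjection. The next result is due to Joyal and Tierney \cite{JT} in the open case and to Vermeulen \cite{V94} in the proper case.

\begin{proposition}\label{openproper}
Open surjections and proper surjections of locales are each stable under composition and pullback. They are of effective descent, and of effective descent for locales.
\end{proposition}

It matters here that no natural numbers are involved, so we recall the descent argument. Work over the codomain, so that the map is $Y\to1$. For a locale $X$ let $t_X:\cO(X\times Y)\to\cO X$ be the left (respectively right) adjoint of $\pi_1^*$. It is a suplattice (preframe) homomorphism, it retracts $\pi_1^*$, and it is natural in $X$ by Beck--Chevalley. If $\mu:Z\times Y\to Z$ is a descent datum on a locale $Z$ over $Y$, then $t_Z\mu^*$ splits the equalizer $\cO Q\to\cO Z$ of $\pi_1^*$ and $\mu^*$. Split equalizers survive suplattice (preframe) tensor with $\cO Y$, which is frame coproduct \cite{JV}. So $Q\times Y\cong Z$, and Beck's theorem applies. Finally, if $f\times Y$ is open then so is $f$, with $\exists_f=t\,\exists_{f\times Y}\pi_1^*$. Applied to $Q\to1$ and its diagonal, this shows that $Q$ is discrete if $Z\to Y$ is a local homeomorphism.

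\begin{lemma}\label{cancel}
Let $g:Z\to Y$ and $f:Y\to X$ be locale maps.

(a) If $fg$ is of descent and $Z\times_XY\to Y$ is a surjection, then $f$ is of descent.

(b) If $fg$ is of effective descent, $Z\times_XY\to Y$ is of descent and $Z\times_XY\times_XY\to Y\times_XY$ is a surjection, then $f$ is of effective descent.

(c) If $g$ is of effective descent, $g\times_Xg$ is of descent and $g\times_Xg\times_Xg$ is a surjection, then $g^*:\Des(f)\to\Des(fg)$ is an equivalence. In particular $g^*$ is an equivalence whenever $g$ is a composite of open surjections and proper surjections.
\end{lemma}

\begin{proof}
(a) Since $fg$ is a surjection, so is $f$. Let $\phi:f^*F\to f^*F'$ be compatible with descent data. Then $g^*\phi=(fg)^*\psi$ for some $\psi$. On $Z\times_XY$ we have $\phi_y=\phi_{gz}=\psi_{fy}$, and so $\phi=f^*\psi$.

(b) By (a), $f$ is of descent. Given $(D,\theta)$ in $\Des(f)$, choose a sheaf $F$ on $X$ and an isomorphism $\alpha:(fg)^*F\to g^*D$ of descent data. On $Z\times_XY$ the isomorphism $\theta_{gz,y}\alpha_z:F_{fy}\to D_y$ does not depend on $z$, by the cocycle condition. It therefore descends to an isomorphism $\beta:f^*F\to D$. The equation $\theta_{y,y'}\beta_y=\beta_{y'}$ holds on $Z\times_XY\times_XY$, hence on $Y\times_XY$.

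(c) Given $(D,\theta)$ in $\Des(fg)$, restrict $\theta$ to $Z\times_YZ$ and descend $D$ to $Y$. The cocycle condition makes $\theta$ compatible with the descent data for $g\times_Xg$, so $\theta$ descends to $Y\times_XY$. The result is a cocycle because $g\times_Xg\times_Xg$ is a surjection. Morphisms descend along $g$, and are compatible with the descended data because $g\times_Xg$ is a surjection. For the last sentence apply Proposition \ref{openproper} to one factor of $g$ at a time.
\end{proof}

The last lemma of this section gives the equivalence of (ii) and (iii) in Theorem \ref{main}; compare \cite{T14,T17}.

\begin{lemma}\label{localic}
Let $p:\cE\to\cS$ be a geometric morphism and $W$ a locale over $\cE$. Then $\Sh(W)$ is localic over $\cS$ if and only if $\Sigma_p:\Loc_{\cE}/W\to\Loc_{\cS}/\Sigma_pW$ is an equivalence. If this holds and $W\to1$ is of effective descent, then $\Sigma_p(W\times W)\rightrightarrows\Sigma_pW$ is an \'etale complete groupoid $\bG$, and $\cE\simeq B\bG$ over $\cS$.
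\end{lemma}

\begin{proof}
The frame of $\Sigma_pW$ is $p_*\cO W$. So the hyperconnected part of $\Sh(W)\to\cS$ is a morphism $h:\Sh(W)\to\Sh(\Sigma_pW)$, and the functor in question is $\Sigma_h$. If $h$ is an equivalence then so is $\Sigma_h$.

Conversely, $\Sigma_h$ always preserves open maps, since $h_*$ preserves internal adjunctions and the Frobenius equation. If $\Sigma_h$ is an equivalence it also preserves finite products, and so it preserves discrete locales. Then every sheaf $F\cong h^*\Sigma_hF$ on $W$ is an inverse image along $h$. As $h^*$ is full and faithful, $h$ is an equivalence.

In this case $\Sigma_p$ preserves pullbacks over $W$, so it takes the groupoid $W\times W\rightrightarrows W$ to a groupoid $\bG$. Also $\Sh(W^n)\simeq\Sh(\Sigma_pW^n)$ for $n=1,2,3$, compatibly with the structure maps. So $B\bG$ is $\Des(W\to1)$, which is $\cE$, and constant objects correspond to trivial actions. \'Etale completeness is the statement that $\Sh(W\times W)$ is the pullback of $\Sh(W)\to\cE$ along itself.
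\end{proof}

\section{Ordinal sums of locales}

In this section we turn any surjective locale into one that is of effective descent (Proposition \ref{threefold}).

For a locale $A$ over $\cE$ let $\Delta_A\dashv\Gamma_A$ be the constant sheaf and global sections functors, with unit $\eta$ and counit $\epsilon$. Given a second locale $B$, Artin gluing \cite{W74} along $\Delta_A\Gamma_B$ produces a topos. Its objects are triples
\[
(F,\ F',\ \alpha:F\to\Delta_A\Gamma_BF')
\]
with $F$ in $\Sh(A)$ and $F'$ in $\Sh(B)$. It is a topos over $\cE$. The constant object on $I$ is $(\Delta_AI,\Delta_BI,\Delta_A\eta_I)$, and the direct image of $(F,F',\alpha)$ is the pullback of $\Gamma_A\alpha$ along $\eta_{\Gamma_BF'}$.

\begin{lemma}
This topos is localic over $\cE$.
\end{lemma}

\begin{proof}
Consider $(F,F',\alpha)$. Its subobject $(0,F')$ is a subquotient of a constant object, because $F'$ is. Choose a monomorphism $m:U\to\Delta_AI$ and an epimorphism $e:U\to F$, and put $J=I\times\Gamma_BF'$. Then $(m,\alpha e):U\to\Delta_AJ$ and the identity of $\Delta_BJ$ define a subobject of the constant object on $J$. It maps to $(F,F',\alpha)$, by $e$ and by $\Delta_BJ\to\Delta_B\Gamma_BF'\to F'$. The image of this map and $(0,F')$ together cover $(F,F',\alpha)$.
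\end{proof}

The corresponding locale is the \emph{ordinal sum} $A\star B$. It has $B$ as an open sublocale with closed complement $A$, and it is functorial in $B$. Put $A_2=A\star A$ and $A_3=A\star A_2$, and write $\Delta\Gamma$ for $\Delta_A\Gamma_A$. By the description of direct images, a sheaf on $A_3$ consists of sheaves $F_0,F_1,F_2$ on $A$ and maps $\alpha_{ij}:F_i\to\Delta\Gamma F_j$ for $i<j$, such that
\begin{equation}\label{coassoc}
\Delta\Gamma(\alpha_{12})\,\alpha_{01}=\Delta(\eta_{\Gamma F_2})\,\alpha_{02}.
\end{equation}
The locale $A_3$ has three layers $\iota_0,\iota_1,\iota_2:A\to A_3$. For $i<j$ there is a map $d_{ij}:A_2\to A_3$ whose inverse image selects $(F_i,F_j,\alpha_{ij})$. Moreover $\iota_ix\leq\iota_jy$ for \emph{any} $x,y:Y\to A$ and $i<j$. The corresponding specialization map is
\begin{equation}\label{spec}
x^*F_i\xrightarrow{\,x^*\alpha_{ij}\,}x^*\Delta\Gamma F_j\cong y^*\Delta\Gamma F_j\xrightarrow{\,y^*\epsilon\,}y^*F_j .
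\end{equation}
Indeed this is natural in the sheaf, and it is the identity on constant sheaves.

\begin{proposition}\label{threefold}
If $A\to1$ is a surjection then $A_3\to1$ is of effective descent.
\end{proposition}

\begin{proof}
Let $(F,\theta)$ be a sheaf on $A_3$ with a descent datum. If $x\leq y$ are generalized points of $A_3$, then $\theta_{x,y}$ is the specialization map $F_x\to F_y$. This follows from naturality of $\theta$ along $(x,x)\leq(x,y)$, because $\theta_{x,x}$ is the identity.

Use the isomorphisms $\theta_{\iota_i,\iota_j}$ to identify $F_1$ and $F_2$ with $F_0$. For any two of the maps $d_{ij}$, say $d$ and $d'$, the isomorphism $\theta_{d,d'}:d^*F\to d'^*F$ is now the identity on both layers of $A_2$. So $\alpha_{01}=\alpha_{02}=\alpha_{12}$; call this map $\alpha$. By \eqref{coassoc} it is coassociative. By \eqref{spec} with $x=y=Id_A$ we have $\epsilon\alpha=\theta_{\iota_0,\iota_1}=Id$. Thus $(F_0,\alpha)$ is a $\Delta\Gamma$-coalgebra. Since $A\to1$ is a surjection, $\Delta$ is comonadic, and $(F_0,\alpha)\cong(\Delta I,\Delta\eta_I)$ for some $I$ in $\cE$. We may therefore take $F$ to be the constant sheaf on $I$.

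We check that $\theta$ is the identity on each of the nine pieces $\iota_i\times\iota_j:A\times A\to A_3\times A_3$. For $i<j$ it is a specialization map of a constant sheaf, so it is the identity. For $i>j$ it is the inverse of such a map. For $i=j$ choose $k\neq i$ and use
\[
\theta_{\iota_ix,\iota_iy}=\theta_{\iota_ky,\iota_iy}\,\theta_{\iota_ix,\iota_ky}.
\]
This proves essential surjectivity.

Finally, a morphism of descent data between constant sheaves has the same component on all three layers. That component commutes with the gluing maps $\Delta\eta$, so it is a morphism of coalgebras. It therefore comes from a unique morphism of $\cE$.
\end{proof}

Ordinal sums are not stable under pullback, but there is a comparison map. For $\pi:A\to Y$ write $A_3^Y$ for the threefold sum formed in $\Sh(Y)$. Its opens are the triples $(a_0,a_1,a_2)$ of opens of $A$ with $a_i\leq\pi^*\pi_*a_j$ for $i<j$, and its frame operations are componentwise. Suppose that $\pi':A'\to Y'$, $g:A'\to A$ and $h:Y'\to Y$ satisfy $\pi g=h\pi'$. Then $g^*\pi^*\pi_*a\leq\pi'^*\pi'_*g^*a$ for all $a$. So $(a_i)\mapsto(g^*a_i)$ defines a map
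\begin{equation}\label{compare}
(A')_3^{Y'}\to A_3^Y
\end{equation}
over $h$, which is $g$ on each layer.

\begin{corollary}\label{threefoldY}
If $A\times Y\to Y$ is a surjection then $A_3\times Y\to Y$ is of descent.
\end{corollary}

\begin{proof}
By \eqref{compare} there is a map $(A\times Y)_3^Y\to A_3\times Y$ over $Y$. It is the identity on layers, so it is a surjection. Apply Proposition \ref{threefold} in $\Sh(Y)$, and then Lemma \ref{cancel}(a).
\end{proof}

\section{Counting without natural numbers}

In this section we introduce counters and show that they suffice to enumerate a decidable object (Lemma \ref{label}). We use the facts that $KI$ is the free join semilattice on $I$, that $K$ commutes with inverse image functors, and that $K$ preserves monomorphisms and epimorphisms (\cite{KLM}, \cite[D5.4]{J02}).

\begin{definition}
A \emph{counter} for an object $G$ is an object $N$, with an element $0:1\to N$, a map $s:N\to N$ and a family $(\Phi_k)_{k\in N}$ of subsets of $KG$, such that

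(C1) the only subobject of $N$ containing $0$ and closed under $s$ is $N$; and,

(C2) $\Phi_0=\{\emptyset\}$ and $\Phi_{sk}=\Phi_k\cup\{a\cup\{g\}\mid a\in\Phi_k,\ g\in G\}$.
\end{definition}

One should read $a\in\Phi_k$ as saying that $a$ has at most $k$ elements. We do not require that $s$ is injective or that $N$ is decidable.

\begin{lemma}\label{counters}
(a) Inverse image functors preserve counters.

(b) A counter for $G$ gives a counter, with the same $(N,0,s)$, for any quotient of $G$.

(c) For any geometric morphism $p:\cE\to\cS$, every object $G$ of $\cE$ has a counter whose $(N,0,s)$ is the inverse image of such a triple in $\cS$.
\end{lemma}

\begin{proof}
(a) Condition (C2) involves only $K$, finite limits, images and finite unions. For (C1), let $U\subseteq h^*N$ contain $0$ and be closed under $s$. The pullback of $h_*U$ along the unit $N\to h_*h^*N$ has the same properties, so it is $N$. Transposing, $U=h^*N$.

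(b) Take the images of the $\Phi_k$.

(c) The power object $PKG$ has the element $\{\emptyset\}$, and it has the endomorphism described in (C2). Hence so does $p_*PKG$. Let $N$ be the least subobject of $p_*PKG$ that contains this element and is closed under this endomorphism. The counit gives a map $\Phi:p^*N\to PKG$ satisfying (C2), and (C1) for $p^*N$ follows as in (a).
\end{proof}

For the rest of the section $H$ is a decidable object with a counter $N$. Membership of a finite subset of $H$ is decidable, and removing an element from a finite subset leaves it finite. Say that $k$ \emph{measures} $a\in KH$ if $a\in\Phi_k$ and $a\cup\{h\}\notin\Phi_k$ for all $h\notin a$.

\begin{lemma}\label{remove}
(a) If $a\in\Phi_{sk}$ and $h\in a$, then $a\setminus\{h\}\in\Phi_k$.

(b) $0$ measures $\emptyset$. If $k$ measures $a$ and $h\notin a$, then $sk$ measures $a\cup\{h\}$.
\end{lemma}

\begin{proof}
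(a) Use induction on $k$; the case $k=0$ is clear. Suppose that the assertion holds for $k$, and let $h\in a\in\Phi_{ssk}$. If $a\in\Phi_{sk}$, then $a\setminus\{h\}\in\Phi_k\subseteq\Phi_{sk}$. In the remaining case $a=b\cup\{g\}$ with $b\in\Phi_{sk}$ and $g\notin b$. If $h=g$, then $a\setminus\{h\}=b$. If $h\neq g$, then $b\setminus\{h\}\in\Phi_k$, and so $a\setminus\{h\}\in\Phi_{sk}$.

(b) The first assertion is clear, as is $a\cup\{h\}\in\Phi_{sk}$. If $h'\notin a\cup\{h\}$ and $a\cup\{h,h'\}\in\Phi_{sk}$, then (a) gives $a\cup\{h\}\in\Phi_k$, which is false.
\end{proof}

\begin{lemma}\label{label}
There is an open surjection $Y\to1$ and a map $r:N\times H\to\cO Y$ such that
\[
\bigvee_kr(k,h)=1\qquad\text{and}\qquad r(k,h)\wedge r(k,h')\leq[h=h'] .
\]
\end{lemma}

\begin{proof}
For $\sigma\in K(N\times H)$ let $|\sigma|\in KH$ be its projection. Let $Q$ be the least subset of $K(N\times H)\times N$ that contains $(\emptyset,0)$ and contains $(\sigma\cup\{(k,h)\},sk)$ whenever it contains $(\sigma,k)$ and $h\notin|\sigma|$. We claim that every $(\sigma,k)\in Q$ has the following properties:
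\begin{enumerate}
\item $k$ measures $|\sigma|$,
\item if $(l,h)\in\sigma$ then $|\sigma|\notin\Phi_l$,
\item if $(l,h)\in\sigma$ and $(l,h')\in\sigma$ then $h=h'$.
\end{enumerate}
They hold for $(\emptyset,0)$. Suppose that they hold for $(\sigma,k)$, and adjoin $(k,h)$ with $h\notin|\sigma|$. Property (1) is preserved by Lemma \ref{remove}(b). Property (2) for the new pair follows from (1). For an old pair $(l,h_0)$, if $|\sigma|\cup\{h\}\in\Phi_l\subseteq\Phi_{sl}$ then $|\sigma|\in\Phi_l$ by Lemma \ref{remove}(a), which is false. Finally, no old pair has $l=k$, because $|\sigma|\in\Phi_k$ and $|\sigma|\notin\Phi_l$. So (3) is preserved.

Let $P$ be the set of all $\sigma$ that occur in $Q$, ordered by inclusion. For every $\sigma\in P$ and $h\in H$ there is some $\tau\supseteq\sigma$ in $P$ with $h\in|\tau|$. Call an upper set $U\subseteq P$ \emph{saturated} if $\sigma\in U$ whenever, for some $h$, all these $\tau$ lie in $U$. Saturated sets are closed under intersection, and they form an exponential ideal in the frame of upper sets. They therefore form a frame $\cO Y$, and saturation is a frame homomorphism.

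For a truth value $\omega$ the set $\{\sigma\in P\mid\omega\}$ is saturated, because the required $\tau$ always exist. So this set is $[\omega]$. It follows that `$U$ is inhabited' is left adjoint to $\omega\mapsto[\omega]$, and that $[\omega]=1$ implies $\omega$. Hence $Y\to1$ is an open surjection.

Let $r(k,h)$ be the saturation of $\{\sigma\mid(k,h)\in\sigma\}$. The first condition holds by the definition of saturation, and the second by (3).
\end{proof}

The next lemma is needed only for Theorem \ref{infinity}.

\begin{lemma}\label{peano}
If every finite subset of $H$ omits some element, then $s$ is injective and $0$ is not a successor.
\end{lemma}

\begin{proof}
By induction, $\emptyset\in\Phi_k$ for all $k$, and every $k$ measures some subset. Since $H$ is inhabited, no successor measures $\emptyset$. So $0$ is not a successor.

Next let $h\notin a$ and suppose that $sk$ measures $a\cup\{h\}$. We show that $k$ measures $a$. Lemma \ref{remove}(a) gives $a\in\Phi_k$. Suppose that $h'\notin a$ and $a\cup\{h'\}\in\Phi_k$. If $h'\neq h$, then $a\cup\{h,h'\}\in\Phi_{sk}$. If $h'=h$, then $a\cup\{h,h''\}\in\Phi_{sk}$ for any $h''\notin a\cup\{h\}$. Both conclusions are false.

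Every element of $N$ is $0$ or a successor, and $0$ measures only $\emptyset$. So, by induction on $a$ and the last paragraph, each $a$ is measured by at most one element of $N$. Finally suppose that $sk=sl$. Let $k$ measure $a$ and choose $h\notin a$. Then $sl$ measures $a\cup\{h\}$, so $l$ measures $a$, and $k=l$.
\end{proof}

\section{Representing a geometric morphism by a localic groupoid}

In this section we prove that (i) implies (ii) in Theorem \ref{main}. Let $G$ be an object of a topos $\cE$ and let $N$ be a counter for $G$.

\begin{definition}
$W_G$ is the locale whose frame is generated by symbols $\langle k,g\rangle$, for $k\in N^3$ and $g\in G$, subject to
\[
\bigvee_k\langle k,g\rangle=1,\qquad\langle k,g\rangle\wedge\langle k,g'\rangle\leq[g=g'] .
\]
\end{definition}

Thus $W_G$ classifies partial surjections from $N^3$ onto $G$. In particular $G$ is a subquotient of $N^3$ in $\Sh(W_G)$, and $h^*W_G\cong W_{h^*G}$ for any geometric morphism $h$ into $\cE$. Two further lemmas are needed before we can construct maps to $W_G$.

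\begin{lemma}\label{gleason}
Let $v$ be a subterminal object of a topos $\cF$ such that $\cF/v$ is Boolean, and let $G$ be an object of $\cF$. There is a proper surjection $D\to1$, and a decidable equivalence relation on $G$ in $\Sh(D)$ that coincides with equality over $v$.
\end{lemma}

\begin{proof}
Let $\cO D$ be the frame of ideals of the Boolean algebra $\Omega_{\neg\neg}$. It is compact, and $0\neq1$ in it, so $D\to1$ is a proper surjection. Send $(g,g')$ to the principal ideal generated by $\neg\neg(g=g')$. These opens are complemented. They define an equivalence relation because $\neg\neg$ preserves finite meets. If $v$ holds then $g=g'$ is decidable, and the ideal is $[g=g']$.
\end{proof}

\begin{lemma}\label{extend}
Let $u$ be an open of a locale $T$, with closed complement $C$. Any open (respectively proper) surjection $f:Y\to C$ is the restriction to $C$ of an open (proper) surjection $\tilde Y\to T$ that is an isomorphism over $u$.
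\end{lemma}

\begin{proof}
For $t\leq u$ let $\phi(t)$ be the restriction to $C$ of the open $u\Rightarrow t$. Then $\phi$ preserves finite meets, and $\cO T$ is the frame of pairs $(c,t)$ with $c\in\cO C$, $t\leq u$ and $c\leq\phi(t)$. Let $\cO\tilde Y$ be the frame of pairs $(y,t)$ with $y\in\cO Y$, $t\leq u$ and $y\leq f^*\phi(t)$. In both frames the operations are componentwise, so $(c,t)\mapsto(f^*c,t)$ is an injective frame homomorphism.

If $f$ is open, this homomorphism has the left adjoint $(y,t)\mapsto(\exists_fy,t)$. If $f$ is proper, it has the right adjoint $(y,t)\mapsto(f_*y,t)$, which is well defined because $f_*y\leq f_*f^*\phi(t)=\phi(t)$. The Frobenius conditions, and preservation of directed joins in the proper case, hold componentwise.
\end{proof}

\begin{proposition}\label{lift}
Let $T$ be a locale with three Boolean layers. There is a map $Z\to T$ that is a composite of open surjections and proper surjections, and for which a map $Z\to W_G$ exists.
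\end{proposition}

\begin{proof}
Let the layers be $T_i=u_i\setminus u_{i+1}$. Fix $i$, and let $C$ be the closed complement of $u_{i+1}$. Then $T_i$ is a Boolean open of $C$. Lemma \ref{gleason}, applied in $\Sh(C)$, gives a proper surjection $D\to C$ and a decidable equivalence relation on $G$ over $D$. Let $H$ be the quotient. By Lemma \ref{counters}, $N$ is a counter for $H$, so Lemma \ref{label} applies in $\Sh(D)$. We obtain an open surjection $Y\to D$ and a map $r:N\times G\to\cO Y$ such that $\bigvee_kr(k,g)=1$, and such that $r(k,g)\wedge r(k,g')\leq[g=g']$ holds over $T_i$.

Apply Lemma \ref{extend} twice, first to $D\to C$ and then to $Y\to D$. This gives a proper surjection $\tilde D\to T$ and an open surjection $Y_i\to\tilde D$, where $Y_i$ has $u_{i+1}$ as an open with closed complement $Y$. Let $r_i(k,g)$ be the open of $Y_i$ that contains $u_{i+1}$ and restricts to $r(k,g)$ on $Y$. Then $\bigvee_kr_i(k,g)=1$, since $N$ is inhabited. The inequality $r_i(k,g)\wedge r_i(k,g')\leq[g=g']$ still holds over $T_i$.

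Put $Z=Y_0\times_TY_1\times_TY_2$. By pullback stability, $Z\to T$ has the required form. In $\cO Z$ define
\[
\langle(k_0,k_1,k_2),g\rangle=r_0(k_0,g)\wedge r_1(k_1,g)\wedge r_2(k_2,g).
\]
The first relation of $W_G$ holds by distributivity. The second holds over $T_i$ because of the $i$th factor. So it holds on every layer of $Z$, and hence on $Z$.
\end{proof}

\begin{proposition}\label{universal}
$W_G$ is universally of effective descent.
\end{proposition}

\begin{proof}
Counters and the construction of $W_G$ are stable under pullback. So it is enough to show that $W=W_G\to1$ is of effective descent.

Let $A$ be a Boolean cover of the coproduct $1+W+(W\times W)$. If $Y$ is any of the three summands, the part of $A$ over $Y$ is a surjection onto $Y$ that factors through $A\times Y$. So $A\times Y\to Y$ is a surjection. By Proposition \ref{threefold} and Corollary \ref{threefoldY}, the map $A_3\to1$ is of effective descent, and $A_3\times Y\to Y$ is of descent for $Y=W$ and $Y=W\times W$.

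The layers of $A_3$ are Boolean, so Proposition \ref{lift} gives maps $Z\to A_3$ and $Z\to W$. By Lemma \ref{cancel}(c), the map $Z\to1$ is of effective descent, and $Z\times Y\to Y$ is of descent for $Y=W$ and $Y=W\times W$. Now apply Lemma \ref{cancel}(b) to $Z\to W\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (i) implies (ii)]
Let $G$ be a finitary bound for $p$. By Lemma \ref{counters}(c) it has a counter of the form $p^*N$. Let $W=W_G$, with structure morphism $q:\Sh(W)\to\cE$. In view of Proposition \ref{universal}, it remains to show that $pq$ is localic.

Every sheaf on $W$ is a subquotient of some $q^*Y$, and $Y$ is a subquotient of some $K(p^*I\times G)$. Also $q^*G$ is a subquotient of $q^*p^*N^3$. Since $K$ preserves subquotients and commutes with inverse images, the sheaf is a subquotient of $q^*p^*K(I\times N^3)$.
\end{proof}

With Lemma \ref{localic} this proves the representation theorem. We record two consequences. The first says that, over any base, a geometric morphism out of a bounded topos is the same thing as its action on localic points. For an $\cS$-topos $\cE$, let $pt(\cE)$ be the pseudofunctor that sends a locale $Y$ over $\cS$ to the groupoid of $\cS$-morphisms $\Sh(Y)\to\cE$.

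\begin{corollary}
Let $\cE$ and $\cF$ be $\cS$-toposes, with $\cE$ finitarily bounded. The groupoid of $\cS$-morphisms $\cE\to\cF$ is equivalent to the groupoid of pseudonatural transformations $pt(\cE)\to pt(\cF)$.
\end{corollary}

\begin{proof}
Let $q:\Sh(W)\to\cE$ be as above. A transformation $\tau$ gives an $\cS$-morphism $g=\tau(q):\Sh(W)\to\cF$, together with a cocycle isomorphism between its two composites with the projections of $W\times W$. So $g^*$ lifts to a left exact functor $f^*:\cF\to\Des(W\to1)\simeq\cE$ that preserves constant objects. This has a right adjoint, which sends $I$ to the equalizer of the two maps $g_*q^*I\rightrightarrows g'_*q'^*I$. Here $g'$ and $q'$ are the composites with a projection. Thus we have an $\cS$-morphism $f$.

Any $y:\Sh(Y)\to\cE$ over $\cS$ is localic, so $Y$ can be regarded as a locale over $\cE$. Pseudonaturality gives an isomorphism $\tau(y)\cong fy$ over $Y\times W$ that is compatible with descent data. It descends along $Y\times W\to Y$, and the result is natural in $y$ because this map is a surjection. In the same way, the component at $q$ of a modification descends to a unique $2$-cell, and this $2$-cell induces the given modification.
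\end{proof}

The second consequence combines the representation theorem with Boolean covers. It applies in particular to every Grothendieck topos.

\begin{corollary}
Every finitarily bounded $\cS$-topos is $B\bG$ for an \'etale complete groupoid $\bG$ whose locale of objects has three Boolean layers.
\end{corollary}

\begin{proof}
Let $W$ be as above and let $B$ be a Boolean cover of $W^3$. Map $A=B+B+B$ to $W$ by the three projections. Then $A^3\to W^3$ is a surjection, and hence so are $A^2\to W^2$ and $A\to W$. Put $T=A_3^W$. The map $T\to W$ is of effective descent by Proposition \ref{threefold}, and $T^3\to W^3$ is a surjection.

Put $Z=(A^2)_3^{W^2}$, which is of effective descent over $W^2$. The two projections give a map $Z\to T^2$ over $W^2$, by \eqref{compare}. Each of the nine pieces $A^2$ of $T^2$ maps to $Z$ over $W^2$, so $Z\times_{W^2}T^2\to T^2$ is a surjection. By Lemma \ref{cancel}(a), $T^2\to W^2$ is of descent. By Lemma \ref{cancel}(c), $T\to1$ is of effective descent. Since $\Sh(T)$ is localic over $\cS$, Lemma \ref{localic} applies.
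\end{proof}

\section{Recovering a finitary bound}

In this section we complete the proof of Theorem \ref{main}, and show that `finitarily bounded' cannot be replaced there by `bounded'. Call an open $V$ of a locale \emph{full} if $V\leq[\omega]$ implies $\omega$, for every truth value $\omega$.

\begin{lemma}\label{daykelly}
If $W$ is universally of effective descent, then every directed open cover $(V_d)_{d\in D}$ of $W$ has a full member.
\end{lemma}

\begin{proof}
Let $A$ be a Boolean cover of $1$. In $\cO A$ put
\[
e_d=\bigvee\{\neg[\omega]\mid V_d\leq[\omega]\}.
\]
The $e_d$ decrease with $d$, and $V_d\times e_d=0$ in $W\times A$. Let $Z$ be the locale whose opens are the pairs $(t,a)\in\Omega\times\cO A$ such that $t$ implies $\exists d\,(e_d\leq a)$. The frame operations are componentwise, and $Z$ has $A$ as an open sublocale with closed complement $1$.

Consider the open $U=\bigvee_dV_d\times(\top,e_d)$ of $W\times Z$. It restricts to $0$ on $W\times A$ and to $1$ on $W\times1$. Its two pullbacks to $W\times W\times Z$ therefore agree, and so $U=W\times(t,a)$ for some open $(t,a)$ of $Z$. Since $W\times A\to A$ and $W\to1$ are surjections, $a=0$ and $t=\top$. Hence $e_d=0$ for some $d$. If $V_d\leq[\omega]$ for this $d$, then $\neg[\omega]=0$ in the Boolean algebra $\cO A$. So $[\omega]=1$ there, and $\omega$ holds.
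\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, (ii) implies (i)]
We show that $\cO W$ is a finitary bound. Let $Y$ be an object of $\cE$. Over $W$ it is a subquotient of $p^*I$, for some $I$ in $\cS$. So there is a map $r:p^*I\times Y\to\cO W$ with $\bigvee_ir(i,y)=1$ and $r(i,y)\wedge r(i,y')\leq[y=y']$.

Say that $a\in K(p^*I\times\cO W)$ \emph{names} $y$ if $V\leq r(i,y)$ for every $(i,V)\in a$, and the open $\bigvee_{(i,V)\in a}V$ is full. If $a$ names both $y$ and $y'$, this open lies below $[y=y']$, and so $y=y'$. Every $y$ has a name, by Lemma \ref{daykelly} applied in $\cE/Y$ to the cover by finite joins of the $r(i,y)$. So $Y$ is a subquotient of $K(p^*I\times\cO W)$.
\end{proof}

If $\cS$ has a natural numbers object, then $K(p^*I\times G)$ is a subquotient of $p^*\mathit{List}(I)\times\mathit{List}(G)$, and finitarily bounded morphisms are bounded. In general they need not be.

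\begin{example}
\normalfont
Let $\cS$ be obtained by gluing along the inclusion $\mathbf{FinSet}\to\mathbf{Set}$. Its objects are maps $I_0\to I_1$ of sets with $I_1$ finite. Let $P$ be Cantor space, and let $\cE$ be obtained by gluing along the functor $C(P,-):\mathbf{FinSet}\to\mathbf{Set}$ of continuous functions. Its objects are maps $Y_0\to C(P,Y_1)$, written $y\mapsto\hat y$, with $Y_1$ finite. The inclusion of constant functions defines $p^*$, which has a right adjoint given by pullback.

The morphism $p$ is not bounded. If $Y$ is a subquotient of $p^*I\times G$, then each $\hat y$ takes at most $|G_1|$ values. But there are objects $Y$ in which some $\hat y$ takes any prescribed positive finite number of values.

It is, however, finitarily bounded, by the object $G$ given by the identity map of $C(P,2)$. Given $Y$, let $I$ be the projection $Y_0\times Y_1\to Y_1$. Send $y\in Y_0$ to $\{(y,v,\chi_v)\mid v\in Y_1\}$, where $\chi_v$ is the characteristic function of $\hat y^{-1}(v)$. Send $w\in Y_1$ to $\{(v,\delta_{vw})\mid v\in Y_1\}$. This embeds $Y$ in $K(p^*I\times G)$. So $\cE$ is an unbounded $\cS$-topos that is represented by a localic groupoid.
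\end{example}

\section{Recovering the natural numbers}

This section proves Theorem \ref{infinity}. We use the following result of Townsend (\cite[Lemma 3.1]{T14}; see also \cite{T17}). Let $L\dashv R:\mathcal D\rightleftarrows\mathcal C$ be an adjunction between cartesian categories. There is an internal groupoid $\bG$ in $\mathcal C$ and an equivalence $\mathcal D\simeq[\bG,\mathcal C]$ identifying $R$ with the trivial action functor if and only if $\mathcal D$ has an object $W$ such that $\mathcal D\to\mathcal D/W$ is monadic and $L:\mathcal D/W\to\mathcal C/LW$ is an equivalence.

By Lemma \ref{localic}, the conclusion of (iii) therefore says that there is a locale $W$ over $\cE$, with $\Sh(W)$ localic over $\cS$, such that $W\to1$ is of effective descent for locales.

That (i) implies (ii) is the covering theorem of \cite{JT}. An $\cS$-morphism from a localic $\cS$-topos is itself localic, so (ii) implies (iii) by Proposition \ref{openproper}. Clearly (iii) implies (iv). It remains to prove that (iv) implies (i).

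The objects of $\cE=[M,\cS]$ are pairs $(I,e)$ with $e$ an idempotent endomorphism of $I$. There are two points $a,b:\cS\to\cE$. The inverse image $a^*(I,e)$ is $I$, and $b^*(I,e)$ is the object of fixed points of $e$. The maps $e$ form an idempotent $2$-cell $\varepsilon:a\Rightarrow a$, which is split by $b$.

The point $b$ is an inclusion, since $b_*I=(I,Id)$; let $B$ be the corresponding sublocale of $1$ over $\cE$. The pullback of $B$ along $a$ is zero. This is because $b^*$ inverts the inclusion $\{e\}\to M$, whose image under $a^*$ is a coprojection $1\to1+1$.

\begin{lemma}\label{notcomplemented}
Let $W$ be a locale over $[M,\cS]$ such that $W\to1$ is of effective descent for locales. If the sublocale $W\times B$ of $W$ is complemented, then $\cS$ is degenerate.
\end{lemma}

\begin{proof}
Let $V$ be the complement. Pullback preserves complements, so the two pullbacks of $V$ to $W\times W$ agree. Hence $V\cong W\times Y$ over $W$, for some locale $Y$ over $\cE$. The functor $W\times(-)$ reflects isomorphisms. So $Y\to1$ is a monomorphism, and $Y\times B=0$.

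The $2$-cell $\varepsilon$ corresponds to a morphism from the Sierpi\'nski topos of $\cS$ to $\cE$. This morphism is localic, so it defines a locale $L$ over $\cE$. It has an open point with a complementary closed point, and both are copies of $a$. So $L\times B=0$. The projection $W\times L\to W$ therefore factors through $V$; that is, $W\times L\times Y\to W\times L$ is an isomorphism. Hence $L\times Y\cong L$, and there is a map $L\to Y$.

This map provides two lifts of $a$ to $\Sh(Y)$, and a $2$-cell between them that lies over $\varepsilon$. Since $Y\to1$ is a monomorphism, the two lifts are isomorphic over the identity of $a$. So we have a lift $y$ of $a$ and a $2$-cell $\varepsilon':y\Rightarrow y$ over $\varepsilon$. Every sheaf on $Y$ is a subquotient of a constant one, so a $2$-cell $y\Rightarrow y$ is determined by its image in $\cE$. Thus $\varepsilon'$ is idempotent.

Splitting $\varepsilon'$ gives a retract of $y^*$, and this is again an inverse image functor. It defines a lift of $b$, that is, a map $B\to Y$. Since $Y\times B=0$ we have $B=0$. But $\Sh(B)\simeq\cS$.
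\end{proof}

\begin{proof}[Proof of Theorem \ref{infinity}, (iv) implies (i)]
Let $W$ be a locale over $[M,\cS]$ such that $W\to1$ is of effective descent for locales, and such that $\Sh(W)\simeq\Sh(X)$ for a locale $X$ over $\cS$. The sublocale $W\times B$ corresponds to a nucleus $j$ on $O=\cO X$. As a sublocale of $X$, it is the intersection of the sublocales $X_o$, for $o\in O$, presented by the single relations $j(o)=o$. Each $X_o$ is complemented, its complement being $j(o)\setminus o$.

Let $\gamma:\cS'\to\cS$ be a Boolean cover of $1$. Let $\omega$ be the truth value in $\cS'$ of the statement that $\gamma^*O$ is finite. Change base along the localic morphism $\cS'/\omega\to\cS$. The locale $W$ remains of effective descent for locales, because effective descent morphisms in any cartesian category are stable under pullback. Presentations are also stable under pullback. So $W\times B$ becomes the intersection of a finite family of complemented sublocales, and is therefore complemented. By Lemma \ref{notcomplemented}, $\cS'/\omega$ is degenerate. Since $\cS'$ is Boolean, $\gamma^*O$ is decidable and each of its finite subsets omits an element.

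By Lemma \ref{counters}(c), $O$ has a counter $N$ in $\cS$, and then $\gamma^*N$ is a counter for $\gamma^*O$. By Lemma \ref{peano}, $\gamma^*$ sends $[0,s]:1+N\to N$ to a monomorphism. Since $\gamma$ is a surjection, $[0,s]$ is a monomorphism. Together with (C1) this gives the Peano axioms, so $N$ is a natural numbers object (\cite{F72}, \cite[D5.1]{J02}).
\end{proof}

\section{Final comments}

We have separated two statements that are usually proved together. Every bounded topos consists of the equivariant sheaves on a localic groupoid, and this needs only the axioms of an elementary topos. The statement that its locales are always the equivariant locales is equivalent to the axiom of infinity. The proof of Lemma \ref{notcomplemented} shows where the difference lies: idempotents split among the points of a topos, and descent data on a locale need not respect the splitting.

This has a consequence for the axiomatic approach to geometric morphisms proposed in \cite{T08} and developed in \cite{T17}. There it is natural to express boundedness by asking for an object $W$ at which the sliced adjunction is an equivalence, and for which pullback along $W\to1$ is monadic. Theorem \ref{infinity} shows that this condition holds for all bounded morphisms only when the base has natural numbers. Theorem \ref{main} supplies a replacement that is valid over every base: keep the condition on the sliced adjunction, but ask for descent, universally, of discrete objects alone. What this characterizes is finitary boundedness. We do not know an intrinsic description of the groupoids that arise in this way, which by Theorem \ref{infinity} cannot all be taken to come from open covers.

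\end{document}
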